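# Hall–Littlewood Polynomials at $-t$ and a Conjecture of Stanley

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_\mu(x_1,\dots,x_n;t)$ be the Hall–Littlewood polynomial. Stanley conjectured that $P_\mu(x_1,\dots,x_n;-t)$ is Schur positive whenever consecutive parts of $\mu$ differ by at least $2$. We show that this fails for $\mu=(20,18,\dots,2)$, and in fact for almost all such partitions. The proof twists Bernstein's operators in the manner of Garsia and Zabrocki, with an alphabet in place of the parameter $q$. It also shows that a single variable, which yields the Kostka–Foulkes polynomials, is the only positive alphabet whose twist preserves Schur positivity.

## Introduction

For integers $\mu_1>\mu_2>\cdots>\mu_n\ge0$ the Hall–Littlewood polynomial is given by ([10], III (2.1))
$$
P_\mu(x_1,\dots,x_n;t)=\sum_{w\in\mathcal S_n}w\Big(x^\mu\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big). \tag{I.1}
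$$
We refer to the differences $\mu_i-\mu_{i+1}$, for $1\le i<n$, as the *gaps* of $\mu$. In a MathOverflow question [11], Makhlin conjectured that $P_\mu(x_1,\dots,x_n;-t)$ has nonnegative coefficients when all gaps are at least $2$. In reply, Stanley conjectured that it is even *Schur positive*, meaning that its Schur coefficients are polynomials in $t$ with nonnegative coefficients. Both statements are recorded as conjectures in the recent paper [2]. Three kinds of information bear on them.

1. At $t=0$ the polynomial is a Schur function. At $t=1$ it is a Schur $P$-function, which is Schur positive ([10], III (8.17)).
2. Macdonald's tableau formula ([10], III (5.11′)) shows that the monomial coefficients take nonnegative values for $0\le t\le1$.
3. Carbonara [4] gave a signed combinatorial formula for the Schur coefficients.

The number of variables is part of the problem. In six variables the coefficient of $x_1\cdots x_6$ in $P_{(4,2)}(-t)$ is already $(1+t)^4(9-5t+t^2)$, which contains the term $-t^5$. We therefore keep to $n$ variables, as in (I.1). This is the weakest reading of the conjectures, so a counterexample to it refutes the other readings too.

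Our purpose is to disprove Stanley's conjecture. The tool comes from the paper [6] of Garsia and Zabrocki, who twist an operator $V$ by a parameter $q$ and observe that the twist has a very simple effect on the Cauchy kernel. We twist by an alphabet instead. For a suitable alphabet this gives a Rodrigues formula for $P_\mu(-t)$ in which a run of gaps equal to $2$ becomes a power of one operator. The coefficients we need are then governed by a $2\times2$ matrix.

Precise statements require some notation. Let $\Lambda$ be the algebra of symmetric functions in $X=x_1+x_2+\cdots$, with coefficients in $\mathbb R[u]$. We use plethystic brackets, so that $p_k[A+B]=p_k[A]+p_k[B]$ and $p_k[AB]=p_k[A]\,p_k[B]$, and we put
$$
\Omega[A]=\exp\Big(\sum_{k\ge1}\frac{p_k[A]}{k}\Big)=\sum_{k\geq 0}h_k[A].
$$
The coefficient of $s_\lambda$ in $F$ is written $\langle F,s_\lambda\rangle$. We set $\delta=(n-1,\dots,1,0)$ and $N=\binom n2$.

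For any $a\in\mathbb Z^n$ let $s_a=\det(h_{a_i-i+j})$. If $a+\delta=w(\lambda+\delta)$ for a permutation $w$ and a partition $\lambda$ with at most $n$ parts, then $s_a=\operatorname{sign}(w)\,s_\lambda$. Otherwise $s_a=0$. Bernstein's operators $S_m$ are defined by
$$
S(z)P[X]=\sum_{m\in\mathbb Z}z^mS_mP[X]=\Omega[zX]\,P[X-1/z], \tag{I.2}
$$
and they satisfy $S_ms_\sigma=s_{(m,\sigma)}$ ([10], I.5, Example 29).

By a *positive alphabet* we mean a specialization $Z$ of the form
$$
\Omega[zZ]=\exp(\gamma uz)\prod_i\frac{1+\beta_iuz}{1-\alpha_iuz},\qquad
\alpha_i,\beta_i,\gamma\ge0,\quad \gamma+\sum_i(\alpha_i+\beta_i)=1. \tag{I.3}
$$
By Thoma's theorem [13], these are all the specializations with $p_1[Z]=u$ for which each $s_\lambda[Z]$ is a nonnegative multiple of $u^{|\lambda|}$. We have
$$
e_2[Z]=\theta u^2,\qquad h_2[Z]=(1-\theta)u^2,\qquad
\theta=\tfrac12\Big(1-\sum_i\alpha_i^2+\sum_i\beta_i^2\Big)\in[0,1]. \tag{I.4}
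$$
Thus $\theta=0$ exactly when $Z$ is the single variable $u$. At the other extreme is the alphabet $\zeta$ defined by $\Omega[z\zeta]=1+uz$, for which $\theta=1$.

For a linear operator $V$ on $\Lambda$, its *twist* by $Z$ is
$$
\widetilde V P[X]=V^WP\big[ZX+(1-Z)W\big]\Big|_{W=X}, \tag{I.5}
$$
where $V^W$ acts on the alphabet $W$. When $Z$ is a single variable this is the operation of [6] and [14], and the $\widetilde S_m$ are the Hall–Littlewood operators of Jing [8] and Garsia [5]. Sums of several variables occur in the quiver currents of Orr and Shimozono [12].

**Theorem I.1**

*Let $\mu=(20,18,\dots,4,2)$ and $\lambda=(12,12,11,11,11,11,11,11,10,10)$. The coefficient of $s_\lambda$ in $P_\mu(x_1,\dots,x_{10};-t)$ is*
$$
6t^{33}+12t^{34}-2t^{35}+5t^{36}+4t^{37}+3t^{38}+2t^{39}+2t^{40}+2t^{41}+t^{42}. \tag{I.6}
$$
*In particular, Stanley's conjecture is false.*

This example is the case $Z=\zeta$ of a general phenomenon. For a real polynomial $f$, let $\operatorname{neg}(f)$ denote the sum of the absolute values of its negative coefficients.

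**Theorem I.2**

*Let $Z$ be a positive alphabet. The functions $\widetilde S_{\nu_1}\cdots\widetilde S_{\nu_n}\mathbf 1$ are Schur positive for all partitions $\nu$ if and only if $Z=u$. For every other $Z$ there are constants $C>0$ and $\rho>1$ such that, for all large $n$,*
$$
\operatorname{neg}\big\langle \widetilde S_1^{\,n}\mathbf 1,\ s_{(2,2,1^{n-4})}\big\rangle\ \ge\ C\rho^n. \tag{I.7}
$$

The "if" part is the theorem of Lascoux and Schützenberger [9]. The converse is what we prove.

There are two sections. The first contains the proofs of these two theorems. In the second we show that Stanley's conjecture fails for almost all partitions, measure the size of the failure, interpret it on the flag variety, and give a range of gaps in which positivity does hold. Makhlin's monomial conjecture is not settled here.

## 1. Rodrigues operators for a twisted alphabet

We begin with the effect of the twist on the Cauchy kernel. The statement and its proof are those of Proposition 1.1 in [6], with $Z$ in the role of $q$. Operators always act on the alphabet $X$ unless another is indicated.

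**Proposition 1.1**

*For every linear operator $V$ on $\Lambda$,*
$$
\frac{\widetilde V\,\Omega[XY]}{\Omega[XY]}=\frac{V\,\Omega[X(1-Z)Y]}{\Omega[X(1-Z)Y]}. \tag{1.1}
$$

**Proof**

By (I.5),
$$
\widetilde V\,\Omega[XY]=V^W\Omega\big[ZXY+(1-Z)WY\big]\Big|_{W=X}=\Omega[ZXY]\;V\,\Omega[X(1-Z)Y].
$$
Now divide by $\Omega[XY]=\Omega[ZXY]\,\Omega[X(1-Z)Y]$. ∎

Define coefficients $A_\eta$, for $\eta\in\mathbb Z^n$, by
$$
\prod_{1\le i<j\le n}\Omega[Zx_i/x_j]=\sum_\eta A_\eta\,x^\eta. \tag{1.2}
$$

**Proposition 1.2**

*For every $\nu\in\mathbb Z^n$,*
$$
\widetilde S_{\nu_1}\cdots\widetilde S_{\nu_n}\mathbf 1=\sum_\eta A_\eta\,s_{\nu+\eta}. \tag{1.3}
$$

**Proof**

The sum is finite, since $s_{\nu+\eta}\ne0$ forces $\nu+\eta+\delta$ to be a nonnegative vector with a prescribed sum.

From (I.2) we get $S(z)\Omega[XY]=\Omega[zX]\,\Omega[-Y/z]\,\Omega[XY]$. Proposition 1.1 then gives
$$
\widetilde S(z)\,\Omega[XY]=\Omega\big[-(1-Z)Y/z\big]\;\Omega\big[X(Y+z)\big].
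$$
We use this $n$ times, with $Y$ equal in turn to $0,\ z_n,\ z_{n-1}+z_n,\dots$, and obtain
$$
\widetilde S(z_1)\cdots\widetilde S(z_n)\mathbf 1=
\Omega\big[X(z_1+\cdots+z_n)\big]\prod_{i<j}\Big(1-\frac{z_j}{z_i}\Big)\;\prod_{i<j}\Omega[Zz_j/z_i].
$$
The last product is $\sum_\eta A_\eta z^{-\eta}$. In what precedes it, the coefficient of $z^a$ is the determinant $s_a$. Taking the coefficient of $z^\nu$ gives (1.3). ∎

The choice $Z=\zeta$ produces the polynomials in Stanley's conjecture.

**Theorem 1.1**

*Let $\mu_1>\cdots>\mu_n\ge0$, let $r\ge0$ be an integer, and set*
$$
\nu_i=\mu_i-n+2i-1-r\qquad(1\le i\le n). \tag{1.4}
$$
*If the twist is taken by $\zeta$, then for every partition $\lambda$ with at most $n$ parts*
$$
\big\langle P_\mu(x_1,\dots,x_n;-t),\,s_{\lambda+(r^n)}\big\rangle
=t^N\,\big\langle \widetilde S_{\nu_1}\cdots\widetilde S_{\nu_n}\mathbf 1,\,s_\lambda\big\rangle\Big|_{u=1/t}. \tag{1.5}
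$$

**Proof**

For $a\in\mathbb Z^n$ let
$$
\chi_a=\frac{\sum_w\operatorname{sign}(w)\,w(x^{a+\delta})}{\prod_{i<j}(x_i-x_j)}.
$$
Put $u=1/t$. For $Z=\zeta$ the product in (1.2) is $\prod_{i<j}(1+ux_i/x_j)$, so
$$
x^\mu\prod_{i<j}(x_i+tx_j)=t^N x^\mu\prod_{j=1}^n x_j^{\,j-1}\sum_\eta A_\eta x^\eta
=t^N(x_1\cdots x_n)^r\sum_\eta A_\eta\,x^{\nu+\eta+\delta}.
$$
Hence (I.1) becomes
$$
P_\mu(x_1,\dots,x_n;-t)=t^N(x_1\cdots x_n)^r\sum_\eta A_\eta\,\chi_{\nu+\eta}. \tag{1.6}
$$
The $\chi_b$ with $b$ weakly decreasing form a basis of the symmetric Laurent polynomials, and $(x_1\cdots x_n)^r\chi_\lambda=s_{\lambda+(r^n)}(x_1,\dots,x_n)$. The coefficient of $\chi_\lambda$ in $\chi_a$ equals the coefficient of $s_\lambda$ in $s_a$: both are $\operatorname{sign}(w)$ if $a+\delta=w(\lambda+\delta)$ for some $w$, and $0$ otherwise. Comparing (1.6) with (1.3) gives (1.5). ∎

Note that $\nu_i-\nu_{i+1}=\mu_i-\mu_{i+1}-2$. The hypothesis of Stanley's conjecture thus says that $\nu$ is weakly decreasing, and a run of gaps equal to $2$ corresponds to a repeated operator. To follow such a repetition we need the action on a Schur function.

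**Proposition 1.3**

*For every partition $\kappa$,*
$$
\widetilde S_m s_\kappa=\sum_{\sigma\subseteq\kappa}s_{\kappa/\sigma}[Z]\;s_{(m+|\kappa/\sigma|,\,\sigma)}. \tag{1.7}
$$

**Proof**

By (I.2), (I.5) and the addition formula for Schur functions,
$$
\widetilde S(z)s_\kappa=\Omega[zX]\,s_\kappa\big[X-1/z+Z/z\big]
=\sum_{\sigma\subseteq\kappa}z^{-|\kappa/\sigma|}\,s_{\kappa/\sigma}[Z]\;S(z)s_\sigma .
$$
Take the coefficient of $z^m$. ∎

From now on we abbreviate $e=e_2[Z]$ and $h=h_2[Z]$, so that $e+h=u^2$. Let $G_n=\widetilde S_1^{\,n}\mathbf 1$, which is homogeneous of degree $n$. For $n\ge3$ define
$$
b_n=\langle G_n,s_{(2,1^{n-2})}\rangle,\qquad
c_n=\langle G_n,s_{(2,2,1^{n-4})}\rangle,\qquad
d_n=\langle G_n,s_{(3,1^{n-3})}\rangle, \tag{1.8}
$$
with the convention $c_3=0$.

**Proposition 1.4**

*We have $b_3=u+u^2$ and $d_3=e+uh$. For $m\ge3$,*
$$
\begin{aligned}
b_{m+1}&=u+u\,b_m,\\
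c_{m+1}&=u\,b_m+u\,c_m+(u-1)\,d_m,\\
d_{m+1}&=e+u^2b_m+e\,c_m+h\,d_m.
\end{aligned}\tag{1.9}
$$

**Proof**

Formula (1.7) gives $G_1=s_1$, then $G_2=s_{11}+us_2$, and then
$$
G_3=s_{111}+(u+u^2)s_{21}+(e+uh)s_3.
$$

Let $m\ge3$. We compute $G_{m+1}=\widetilde S_1G_m$ modulo Schur functions with at most $m-2$ rows. The function $s_{(j,\sigma)}$ is zero or, up to sign, a Schur function with at most $l(\sigma)+1$ rows. So in (1.7) we need only the $\sigma$ with at least $m-2$ rows, and hence only the partitions $\kappa$ of $m$ with at least $m-2$ rows.

Listing these $\sigma$, and using $s_{(1,2,\dots)}=0$ and $s_{(1,3,\dots)}=-s_{(2,2,\dots)}$, we find
$$
\begin{aligned}
\widetilde S_1s_{(1^m)}&\equiv s_{(1^{m+1})}+u\,s_{(2,1^{m-1})}+e\,s_{(3,1^{m-2})},\\
\widetilde S_1s_{(2,1^{m-2})}&\equiv u\,s_{(2,1^{m-1})}+u\,s_{(2,2,1^{m-3})}+u^2s_{(3,1^{m-2})},\\
\widetilde S_1s_{(2,2,1^{m-4})}&\equiv u\,s_{(2,2,1^{m-3})}+e\,s_{(3,1^{m-2})},\\
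\widetilde S_1s_{(3,1^{m-3})}&\equiv (u-1)\,s_{(2,2,1^{m-3})}+h\,s_{(3,1^{m-2})}.
\end{aligned}
$$
The third line is absent when $m=3$. In each line the last term comes from $\sigma=(1^{m-2})$. The skew shape $\kappa/\sigma$ is then, in order, a vertical domino, two separate cells, a vertical domino, and a horizontal domino.

These relations show that $\langle G_m,s_{(1^m)}\rangle=1$ for all $m$, and (1.9) follows. ∎

This is enough for the first main result.

**Proof of Theorem I.1**

Take $\mu=(2n,2n-2,\dots,2)$ and $r=n$ in Theorem 1.1. Then $\nu=(1^n)$, and for $n\ge4$
$$
\big\langle P_{(2n,\dots,4,2)}(-t),\ s_{(n+2,\,n+2,\,(n+1)^{n-4},\,n,\,n)}\big\rangle=t^N c_n(1/t), \tag{1.10}
$$
where $c_n$ is computed for $Z=\zeta$. In this case $e=u^2$ and $h=0$. Therefore $b_m=u+u^2+\cdots+u^{m-1}$, and (1.9) reads
$$
c_{m+1}=u(b_m+c_m)+(u-1)d_m,\qquad d_{m+1}=u^2(1+b_m+c_m).
$$
Starting from $c_3=0$ and $d_3=u^2$, we obtain the following coefficients.

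| | $u^2$ | $u^3$ | $u^4$ | $u^5$ | $u^6$ | $u^7$ | $u^8$ | $u^9$ | $u^{10}$ | $u^{11}$ | $u^{12}$ |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $c_4$ | 0 | 2 | | | | | | | | | |
| $d_4$ | 1 | 1 | 1 | | | | | | | | |
| $c_5$ | 0 | 1 | 3 | 1 | | | | | | | |
| $d_5$ | 1 | 1 | 1 | 3 | | | | | | | |
| $c_6$ | 0 | 1 | 2 | 2 | 4 | | | | | | |
| $d_6$ | 1 | 1 | 1 | 2 | 4 | 1 | | | | | |
| $c_7$ | 0 | 1 | 2 | 2 | 1 | 7 | 1 | | | | |
| $d_7$ | 1 | 1 | 1 | 2 | 3 | 3 | 4 | | | | |
| $c_8$ | 0 | 1 | 2 | 2 | 2 | 2 | 6 | 5 | | | |
| $d_8$ | 1 | 1 | 1 | 2 | 3 | 3 | 2 | 7 | 1 | | |
| $c_9$ | 0 | 1 | 2 | 2 | 2 | 3 | 4 | 1 | 11 | 1 | |
| $d_9$ | 1 | 1 | 1 | 2 | 3 | 3 | 3 | 3 | 6 | 5 | |
| $c_{10}$ | 0 | 1 | 2 | 2 | 2 | 3 | 4 | 5 | **−2** | 12 | 6 |

For $n=10$ we have $N=45$, and (1.10) together with the last row gives (I.6). ∎

**Remark 1.1**

At $u=1$ the recurrences (1.9) give, for every $Z$,
$$
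c_n(1)=\frac{n(n-3)}2,\qquad d_n(1)=\binom{n-1}2. \tag{1.11}
$$
These are the row sums of the table. The value $t=-1$ gives an independent test, because $P_\mu(x;1)$ is the monomial function $m_\mu$. Direct expansion yields $\langle m_{(8,6,4,2)},s_{(6,6,4,4)}\rangle=-2$ and $\langle m_{(10,8,6,4,2)},s_{(7,7,6,5,5)}\rangle=1$. These agree with $c_4(-1)$ and $c_5(-1)$, as (1.10) requires.

For the second main result we solve the recurrences. It is convenient to set $(b_1,c_1,d_1)=(0,-1,0)$ and $(b_2,c_2,d_2)=(u,-u,0)$. One checks directly that (1.9) then holds for all $m\ge1$.

**Proposition 1.5**

*We have*
$$
\sum_{n\ge1}(c_n+1)z^n=\frac{z^2\,R(z)}{(1-z)(1-uz)\,\Delta(z)}, \tag{1.12}
$$
*where*
$$
\begin{aligned}
R(z)&=(1-hz)\big(1-u+(2u^2-u)z\big)+(u-1)u^3z^2,\\
\Delta(z)&=(1-uz)(1-hz)-(u-1)e\,z^2 .
\end{aligned}
$$

**Proof**

Let $B$, $\Gamma$ and $D$ be the generating functions of $b_n$, $c_n+1$ and $d_n$ over $n\ge1$. All three sequences start with $0$. The first line of (1.9) gives
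$$
B=\frac{uz^2}{(1-z)(1-uz)}.
$$
The other two lines give
$$
(1-uz)\,\Gamma-(u-1)z\,D=\frac{(1-u)z^2}{1-z}+uzB=\frac{z^2\big(1-u+(2u^2-u)z\big)}{(1-z)(1-uz)},
$$
$$
-ez\,\Gamma+(1-hz)\,D=u^2zB=\frac{u^3z^3}{(1-z)(1-uz)}.
$$
This system has determinant $\Delta(z)$, and solving it for $\Gamma$ gives (1.12). ∎

**Proof of Theorem I.2**

If $Z=u$, the right side of (1.3) is $\prod_{i<j}(1-uR_{ij})^{-1}s_\nu$ in raising operator notation. Its Schur coefficients are the Kostka–Foulkes polynomials $K_{\lambda\nu}(u)$, which have nonnegative coefficients ([9]; [10], III (6.3) and (6.5)).

Suppose now that $Z\ne u$, so that $0<\theta\le1$. A real polynomial $f$ satisfies $|f(u)|\le f(1)+2\operatorname{neg}(f)$ whenever $|u|=1$. By (1.11), this gives
$$
\operatorname{neg}(c_n)\ \ge\ \tfrac12\Big(|c_n(u)|-\tfrac12n(n-3)\Big)\qquad\text{for }|u|=1. \tag{1.13}
$$
It therefore suffices to find one point of the unit circle at which $c_n$ grows exponentially.

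Write $\Delta(z)=(1-\xi z)(1-\xi'z)$, where $\xi$ and $\xi'$ are the roots of
$$
(\xi-u)\big(\xi-(1-\theta)u^2\big)=\theta u^2(u-1). \tag{1.14}
$$
At $u=1$ the roots are $1$ and $1-\theta$. They are distinct, so they continue holomorphically to a neighborhood of $u=1$. Let $\xi$ be the branch through $1$.

Substitute $\xi=u^2(1+y)$ and $1/u=1+\varepsilon$. Then (1.14) becomes
$$
y\,(\theta+y-\varepsilon)=-\theta\varepsilon^2 .
$$
Since $y\to0$ as $\varepsilon\to0$ and $\theta\ne0$, we get $y=-\varepsilon^2(1+o(1))$. For $u=\exp(i\varphi)$ we have $\varepsilon^2=-\varphi^2(1+o(1))$, and hence
$$
|\xi|=1+\varphi^2+o(\varphi^2). \tag{1.15}
$$
As $\varphi\to0$ we also have $\xi'\to1-\theta$. Moreover $R(1/\xi)$ tends to the value of $R$ at $u=z=1$, which is $\theta$.

We may thus fix a small $\varphi\ne0$ such that
$$
|\xi|>1,\qquad|\xi'|<1,\qquad R(1/\xi)\ne0 .
$$
For this $u$, the function (1.12) has a simple pole at $1/\xi$. It has at most simple poles at $1$ and $1/u$, and no other pole in the closed unit disc. Partial fractions give
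$$
c_n(u)=A\,\xi^n+O(1)\qquad\text{with }A\ne0 .
$$
Together with (1.13), this proves (I.7) with $\rho=|\xi|$. ∎

## 2. Applications

We first show that the counterexample propagates to any partition that contains it as a block of consecutive parts. The reduction used in the proof is the usual removal of a common first or last row.

**Theorem 2.1**

*Let $\mu_1>\cdots>\mu_n\ge0$, and suppose that nine consecutive gaps of $\mu$ are equal to $2$. Then the polynomial (I.6) is a Schur coefficient of $P_\mu(x_1,\dots,x_n;-t)$. In particular, Stanley's conjecture fails in $n$ variables for every $n\ge10$.*

**Proof**

Let $x_1\to\infty$ in (I.1). The terms with $w(1)\ne1$ have degree at most $\mu_2$ in $x_1$. Hence $P_\mu$ has degree $\mu_1$ in $x_1$, with leading coefficient $P_{(\mu_2,\dots,\mu_n)}(x_2,\dots,x_n)$.

Likewise $s_\lambda$ has degree $\lambda_1$ in $x_1$, with leading coefficient $s_{(\lambda_2,\dots,\lambda_n)}(x_2,\dots,x_n)$. For fixed $\lambda_1$ these leading coefficients are linearly independent. It follows that only $\lambda$ with $\lambda_1\le\mu_1$ occur in $P_\mu$, and that
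$$
\langle P_\mu,s_\lambda\rangle=\langle P_{(\mu_2,\dots,\mu_n)},s_{(\lambda_2,\dots,\lambda_n)}\rangle\qquad\text{if }\lambda_1=\mu_1. \tag{2.1}
$$
Letting $x_n\to0$ and comparing lowest powers of $x_n$, we get in the same way
$$
\langle P_\mu,s_\lambda\rangle=\langle P_{(\mu_1,\dots,\mu_{n-1})},s_{(\lambda_1,\dots,\lambda_{n-1})}\rangle\qquad\text{if }\lambda_n=\mu_n. \tag{2.2}
$$
The right sides of (2.1) and (2.2) are taken in $n-1$ variables.

By hypothesis, $\mu$ has consecutive parts $(20+k,18+k,\dots,2+k)$ for some $k\ge-2$. Let $\lambda$ be obtained by replacing these with $(12+k,\,12+k,\,(11+k)^6,\,10+k,\,10+k)$. The result is again a partition. Formulas (2.1) and (2.2) remove all the other parts. In the ten remaining variables, the shift by $k$ multiplies both $P_\mu$ and $s_\lambda$ by $(x_1\cdots x_{10})^k$. Theorem I.1 now applies. ∎

A long partition can hardly avoid such a block.

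**Theorem 2.2**

*Among the partitions $\mu$ with parts in $\{1,\dots,L\}$ and all gaps at least $2$, the proportion for which $P_\mu(x_1,\dots,x_{l(\mu)};-t)$ is Schur positive is at most $(1-2^{-21})^{\lfloor L/21\rfloor}$. It therefore tends to $0$ as $L\to\infty$.*

**Proof**

Encode $\mu$ by the indicator word of its set of parts. This is a binary word of length $L$ with no two adjacent $1$'s. Choose such a word uniformly at random, and mark $\lfloor L/21\rfloor$ disjoint intervals of length $21$.

The word $0(10)^{10}$ has length $21$. It begins and ends with $0$, so it can fill a marked interval whatever the other letters are. Conditionally on those letters, it does so with probability at least $2^{-21}$. Taking the intervals one after another, we see that none of them carries this word with probability at most $(1-2^{-21})^{\lfloor L/21\rfloor}$. If one of them does carry it, Theorem 2.1 applies. ∎

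For $Z=\zeta$ the growth rate in (I.7) can be made explicit.

**Theorem 2.3**

*There is a constant $C>0$ such that, for all large $n$, the Schur coefficient (1.10) has negative coefficients of total absolute value at least $C\,2^{n/2}$. The sum of all its coefficients is $n(n-3)/2$.*

**Proof**

The last statement is (1.11). For the first, put $e=u^2$, $h=0$ and $u=i$ in Proposition 1.5. Then
$$
\Delta(z)=(1-z)\big(1-(i-1)z\big),\qquad R(z)=1-i-(2+i)z+(1+i)z^2 .
$$
At $z=1/(i-1)$ we have $R=1+i\ne0$. The remaining poles of (1.12) lie on the unit circle and have order at most $2$. Thus $c_n(i)=A(i-1)^n+O(n)$ with $A\ne0$, and (1.13) finishes the proof. ∎

These results have a geometric reading. Let $\mathcal F_n$ be the variety of complete flags in $\mathbb C^n$, and let $T$ be its tangent bundle. The cohomology of the bundles $\bigwedge^pT$ on flag varieties has been studied in connection with Hochschild cohomology; see Belmans and Smirnov [1], and the computations of Hemelsoet and Voorhaar [7]. Our recurrences give information in every rank. Let $E_n$ be the irreducible $GL_n$-module of highest weight $(1,1,0,\dots,0,-1,-1)$.

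**Theorem 2.4**

*For $n\ge4$ and $Z=\zeta$,*
$$
\sum_{p,j}(-1)^j\,u^p\,\big[H^j(\mathcal F_n,\textstyle\bigwedge^pT):E_n\big]=c_n(u). \tag{2.3}
$$
*In particular, the Euler characteristic of $\bigwedge^{10}T$ on $\mathcal F_{10}$ is not the character of a representation. For large $n$, the multiplicity of $E_n$ in $\bigoplus_{p}\bigoplus_{j\ \mathrm{odd}}H^j(\mathcal F_n,\bigwedge^pT)$ is at least $C\,2^{n/2}$.*

**Proof**

The bundle $\bigwedge^pT$ is filtered by line bundles whose weights $\eta$ are the sums of $p$ distinct positive roots. By Bott's theorem [3], the line bundle of weight $\eta$ has Euler characteristic $\chi_\eta$. The left side of (2.3) is therefore the coefficient of the character of $E_n$ in $\sum_\eta A_\eta\chi_\eta$.

After multiplication by $x_1\cdots x_n$, it becomes the coefficient of $\chi_{(2,2,1^{n-4},0,0)}$ in $\sum_\eta A_\eta\chi_{(1^n)+\eta}$. By Proposition 1.2 this is $c_n(u)$. The last two assertions follow from Theorems I.1 and 2.3. ∎

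We close with a positive statement, in which the gaps are allowed to depend on their position.

**Theorem 2.5**

*Suppose that $\mu_n\ge0$ and that $\mu_i-\mu_{i+1}\ge n-i$ for $1\le i<n$. Set $\nu_i=\mu_i-n+2i-1$. Then*
$$
P_\mu(x_1,\dots,x_n;-t)=\sum t^{\,N-j_1-\cdots-j_n}\,s_{\kappa^1}(x_1,\dots,x_n). \tag{2.4}
$$
*The sum is over all sequences of partitions $\emptyset=\kappa^{n+1},\kappa^n,\dots,\kappa^1$ in which $\kappa^i$ arises from $\kappa^{i+1}$ by removing a vertical strip, of some size $j_i$, and then prepending the part $\nu_i+j_i$. In particular, $P_\mu(x_1,\dots,x_n;-t)$ is Schur positive.*

**Proof**

We use Theorem 1.1 with $r=0$. Recall that $s_{\kappa/\sigma}[\zeta]=u^{|\kappa/\sigma|}$ if $\kappa/\sigma$ is a vertical strip, and that it vanishes otherwise.

We show by downward induction on $i$ that $\widetilde S_{\nu_i}\cdots\widetilde S_{\nu_n}\mathbf 1$ is the sum of $u^{j_i+\cdots+j_n}s_{\kappa^i}$ over the sequences ending at $\kappa^i$. At the same time we show that each $\kappa^i$ has at most $n-i+1$ parts, the largest being at most $\nu_i+n-i$. For $i=n$ the function is $s_{(\nu_n)}$, and the claims hold.

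For the induction step, remove a vertical strip of size $j\le n-i$ from $\kappa^{i+1}$ to obtain $\sigma$. The hypothesis gives $\nu_i-\nu_{i+1}\ge n-i-2$, so
$$
\sigma_1\le\nu_{i+1}+n-i-1\le\nu_i+1 .
$$
Thus $\nu_i+j\ge\sigma_1-1$. If equality holds, then $s_{(\nu_i+j,\sigma)}=0$. Otherwise $(\nu_i+j,\sigma)$ is a partition that obeys the stated bounds. So (1.7) produces exactly the claimed terms, and (2.4) follows from (1.5). ∎

**Remark 2.1**

Theorem 2.5 shows that Stanley's conjecture holds for $n\le3$. We do not claim that ten is the smallest number of variables in which it fails. Our negative coefficients all come from runs of gaps equal to $2$, and we do not know whether gaps of at least $3$ ensure Schur positivity for every $n$. That question and Makhlin's monomial conjecture remain open.

## REFERENCES

[1] P. Belmans and M. Smirnov, *Hochschild cohomology of generalised Grassmannians*, Doc. Math. **28** (2023).

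[2] A. Bhattacharya, Z. Dai, Q. Hou and E. Tong, *Changing parameters in Hall–Littlewood functions*, arXiv:2610.41155 (2026).

[3] R. Bott, *Homogeneous vector bundles*, Ann. of Math. **66** (1957), 203–248.

[4] J. O. Carbonara, *A combinatorial interpretation of the inverse $t$-Kostka matrix*, Discrete Math. **193** (1998), 117–145.

[5] A. M. Garsia, *Orthogonality of Milne's polynomials and raising operators*, Discrete Math. **99** (1992), 247–264.

[6] A. M. Garsia and M. Zabrocki, *Polynomiality of the $q,t$-Kostka revisited*, arXiv preprint (August 2000).

[7] N. Hemelsoet and R. Voorhaar, *A computer algorithm for the BGG resolution and its application to the cohomology of small quantum groups*, J. Algebra **569** (2021).

[8] N. Jing, *Vertex operators and Hall–Littlewood symmetric functions*, Adv. Math. **87** (1991), 226–248.

[9] A. Lascoux and M.-P. Schützenberger, *Sur une conjecture de H. O. Foulkes*, C. R. Acad. Sci. Paris Sér. A **286** (1978), 323–324.

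[10] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, second edition, Clarendon Press, Oxford (1995).

[11] I. Makhlin, MathOverflow question 190646, with a response by R. Stanley; cited here as reported in [2].

[12] D. Orr and M. Shimozono, *Quiver Hall–Littlewood functions and Kostka–Shoji polynomials*, arXiv:1704.05178.

[13] E. Thoma, *Die unzerlegbaren, positiv-definiten Klassenfunktionen der abzählbar unendlichen, symmetrischen Gruppe*, Math. Z. **85** (1964), 40–61.

[14] M. Zabrocki, *$q$-Analogs of symmetric function operators*, Discrete Math. **256** (2002), 831–853.
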